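\documentclass[12pt]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\fk{\mathfrak k}
\def\ff{\mathfrak f}
\def\co{\colon\thinspace}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[A short proof of Ishida's classification]{A short proof of the classification of complex manifolds with maximal torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Ishida's theorem that a compact connected complex manifold with a maximal torus action is a quotient of a nonsingular toric variety. The main difficulty is to show that the toric neighborhoods of the minimal orbits cover the manifold. We settle it by induction, before any fan is introduced: apart from two elementary cases, the open orbit has one end, so its complement is connected. The quotient map is then obtained by extending an orbit map.

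We also recover the inverse construction and the equivalence of categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Toric geometry describes a normal algebraic variety with a dense orbit of an algebraic torus by a fan; see \cite{Fulton}. For compact complex manifolds, which need not be algebraic or K\"ahler, a description of the same kind was found by Ishida and Karshon \cite{IK} when a compact torus of half the dimension acts with a fixed point, and by Ishida \cite{Ishida} in the following generality.

Let a compact torus $G$ act effectively by biholomorphisms on a compact connected complex manifold $M$. The orbit $G\cdot x$ is called \emph{minimal} if
\begin{equation*}
 \dim G+\dim G_x=\dim_\R M,
\end{equation*}
and the action is called \emph{maximal} if it has a minimal orbit. Compact complex tori, complete nonsingular toric varieties, Calabi--Eckmann manifolds and LVMB manifolds all carry such actions.

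We recall the invariants of $(M,G)$. The action extends to a holomorphic action of $G^\C=\g^\C/\Hom(S^1,G)$, where $\g$ is the Lie algebra of $G$. Let $\h\subseteq\g^\C$ be the Lie algebra of the kernel of this action. A \emph{characteristic submanifold} is a component, of complex codimension one, of the fixed point set of a circle in $G$. There turn out to be finitely many, say $N_1,\dots,N_k$. Let $\lambda_i\in\Hom(S^1,G)\subset\g$ be the homomorphism which fixes $N_i$ pointwise and has weight $1$ on its normal bundle. Put
\begin{equation*}
 \Sigma:=\Bigl\{I\subseteq\{1,\dots,k\}\Bigm|\bigcap_{i\in I}N_i\neq\emptyset\Bigr\},\qquad
 C_I:=\sum_{i\in I}\R_{\geq0}\lambda_i,
\end{equation*}
$\Delta:=\{C_I\mid I\in\Sigma\}$ and $\mathcal F_1(M,G):=(\Delta,\h,G)$.

On the combinatorial side, let $\mathcal C_2$ be the class of triples $(\Delta,\h,G)$ in which $G$ is a compact torus, $\Delta$ is a finite nonsingular fan in $\g$ with support $|\Delta|$, and $\h$ is a complex subspace of $\g^\C$, subject to two conditions:
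\begin{enumerate}
 \item the real part $p\co\g^\C\to\g$ is injective on $\h$;
 \item the projection $q\co\g\to\g/p(\h)$ maps $|\Delta|$ bijectively onto $\g/p(\h)$.
\end{enumerate}
Condition (2) is another way to say that $q$ sends $\Delta$ to a complete fan (Remark \ref{rema:condition}). We write $X(\Delta)$ for the toric variety of $\Delta$ and $H$ for $\exp(\h)\subseteq G^\C$. Our purpose is to give a short proof of the main theorem of \cite{Ishida}.

\begin{theo}[See also Theorem \ref{theo:main}]\label{intro:main}
Suppose that a compact torus $G$ acts maximally by biholomorphisms on a compact connected complex manifold $M$. Then $(\Delta,\h,G)=\mathcal F_1(M,G)$ belongs to $\mathcal C_2$, and there is a $G^\C$-equivariant biholomorphism $X(\Delta)/H\to M$.
\end{theo}

The rest of the classification follows with little extra work. The two categories below are described in Section \ref{sec:category}.

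\begin{theo}[See also Proposition \ref{prop:inverse} and Theorem \ref{theo:equivalence}]\label{intro:equivalence}
Every triple in $\mathcal C_2$ arises in this way, and $\mathcal F_1$ is an equivalence from the category $\mathcal C_1$ of pointed compact connected complex manifolds with maximal torus actions to $\mathcal C_2$.
\end{theo}

The only proof of Theorem \ref{intro:main} known to us is that of \cite[Sections 2--7]{Ishida}, which follows the plan of \cite{IK}; the later accounts \cite{BP,Panov,Ustinovskiy} quote the result. In that proof, a fan is attached to the union $W$ of certain neighborhoods of the minimal orbits. One shows that the intersections of characteristic submanifolds of $W$ are connected, that those corresponding to walls of the fan are compact, that each wall lies in two maximal cones, and hence that $q(\Delta)$ is complete. One then identifies $W$ with $X(\Delta)/H$ by computing transition functions, proves that it is compact, and at last concludes that $W=M$.

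We prove $W=M$ first, and directly. The open $G^\C$-orbit $O$ is diffeomorphic to $G\times\R^d$, where $d=\dim_\R M-\dim G$. If $d\leq1$, a dimension count gives $W=M$. If $d\geq2$, then $O$ has one end, so $M\setminus O$ is connected. By induction on $d$, its open subset $W\setminus O$ is a finite union of characteristic submanifolds of $M$, and so is also closed. This argument replaces the whole study of intersections and walls. Transition functions are not needed either, because all our local models extend one and the same orbit map. Finally, properness of the $H$-action and completeness of $q(\Delta)$ both come from one elementary description of the compact subsets of $X(\Delta)$.

We use no result of \cite{Ishida} or \cite{IK}, but several ideas are theirs. The statements of Section \ref{sec:minimal} are essentially those of \cite[Sections 2--4]{Ishida}, and the method of linearizing and then spreading by the complexified action is from \cite{IK}. The use of limits of one-parameter subgroups in Sections \ref{sec:fan} and \ref{sec:category} is also taken from these papers. Studying the complement of an open orbit through the ends of the orbit is a classical idea; see Borel \cite{Borel} and Akhiezer \cite{Akhiezer}. Proposition \ref{prop:quotient} is known in various forms \cite{Battisti,Ishida,Panov,PU}, and our proof of it is modeled on the properness criterion of Benoist \cite{Benoist} and Kobayashi \cite{Kobayashi}. The new step is the induction in Section \ref{sec:complement}.

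The sections are arranged in the following way. Section \ref{sec:minimal} contains the local theory, and Section \ref{sec:complement} shows that the local models cover $M$. Section \ref{sec:quotient} treats quotients of toric varieties. Theorem \ref{intro:main} is proved in Section \ref{sec:fan}, and Theorem \ref{intro:equivalence} in Section \ref{sec:category}.

\section{Neighborhoods of minimal orbits}\label{sec:minimal}
Let $M$ and $G$ be as in Theorem \ref{intro:main}, and put
\begin{equation*}
 n:=\dim_\C M,\qquad m:=\dim G,\qquad d:=2n-m.
\end{equation*}
Thus $G\cdot x$ is minimal if and only if $\dim G_x=d$.

We need two standard facts on transformation groups. First, the automorphism group of a compact complex manifold is a complex Lie group acting holomorphically \cite{BM}; this gives the action of $G^\C$. Second, a compact group of biholomorphisms is linear in suitable holomorphic coordinates centered at any fixed point, as one sees by averaging a chart. In particular, $G_x$ acts faithfully on $T_xM$, and the components of the fixed point set of a subtorus are compact complex submanifolds.

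We will often use the homomorphism
\begin{equation*}
 L\co G^\C\to\g,\qquad L(\exp(u+\sqrt{-1}v)):=v\quad(u,v\in\g).
\end{equation*}
Its kernel is $G$, and $L(H)=p(\h)$ because $\h$ is a complex subspace. For $x\in M$, let $E_x\subseteq T_xM$ be the tangent space of the $G^\C$-orbit.

\begin{lemm}\label{lemm:isotropy}
We have $\dim G_x\leq d$ for all $x\in M$. If equality holds, then there are identifications $G_x=(S^1)^d$ and $T_xM=\C^d\oplus E_x$ under which $G_x$ acts on $\C^d$ in the standard way and on $E_x$ trivially.
\end{lemm}
\begin{proof}
Since $G^\C$ is abelian, $G_x$ acts trivially on $E_x$. So it acts faithfully on an invariant complex complement, of dimension $r$ say, and diagonalizing embeds $G_x$ in $(S^1)^r$. Since $E_x\supseteq T_x(G\cdot x)$, we also have $m-\dim G_x\leq2(n-r)$. Hence
\begin{equation*}
 2\dim G_x\leq 2r\leq d+\dim G_x .
\end{equation*}
Thus $\dim G_x\leq d$, and equality forces $r=d$ and $G_x=(S^1)^d$.
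\end{proof}

For the rest of this section, let $G\cdot x$ be a minimal orbit. Put $K:=G_x=(S^1)^d$, choose a subtorus $F$ with $G=K\times F$, and denote their Lie algebras by $\fk$ and $\ff$. Let $\sigma_x\subset\g$ be the nonsingular cone spanned by the coordinate circles $e_1,\dots,e_d\in\Hom(S^1,K)$. Its affine toric variety is
\begin{equation*}
 U_x:=\C^d\times F^\C\ \supseteq\ (\C^*)^d\times F^\C=G^\C .
\end{equation*}
The point $(0,1)$ lies in the closure of every $G^\C$-orbit in $U_x$.

\begin{lemm}\label{lemm:extension}
There is a $G^\C$-equivariant holomorphic submersion $\pi_x\co U_x\to M$ with $\pi_x(0,1)=x$.
\end{lemm}
\begin{proof}
Let $B\subseteq\C^d$ be the open polydisc of radius $2$ about $0$. Linearizing $K$ at $x$ and rescaling, we get a $K$-equivariant holomorphic map $\varphi\co B\to M$ such that $\varphi(0)=x$ and the image of $(d\varphi)_0$ is a complement of $E_x$. Put $y_0:=\varphi(1,\dots,1)$. The equality $\varphi(a)=a\cdot y_0$ holds for $a\in(S^1)^d$. By the identity theorem, it holds on the connected set $B\cap(\C^*)^d$.

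Therefore, for each $b\in(\C^*)^d$, the map $z\mapsto b\cdot\varphi(b^{-1}z)$ extends $a\mapsto a\cdot y_0$ holomorphically to $bB$. These extensions agree on overlaps by continuity, and define $\Phi\co\C^d\to M$. Put $\pi_x(z,t):=t\cdot\Phi(z)$. This map extends the orbit map of $y_0$, so it is equivariant. It is a submersion at $(0,1)$ by the choice of $\varphi$. The set where it is a submersion is open and invariant, and hence is all of $U_x$.
\end{proof}

In particular, $M$ has an open $G^\C$-orbit. So $D:=\{z\in M\mid E_z\neq T_zM\}$ is a proper analytic subset, and
\begin{equation*}
 O:=M\setminus D
\end{equation*}
is dense and connected. Being a disjoint union of open orbits, $O$ is a single orbit. Since $G^\C$ is abelian and $O$ is dense, the isotropy group of each point of $O$ is the kernel $Z$ of the $G^\C$-action on $M$. Thus $\dim_\R Z=2m-2n=m-d$.

\begin{lemm}\label{lemm:product}
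The multiplication $K^\C\times F\times Z\to G^\C$ is an isomorphism of real Lie groups. Consequently, $Z=H$, the map $p|_\h$ is injective, $\g=\fk\oplus p(\h)$, and $O$ is $G$-equivariantly diffeomorphic to $G\times\R^d$.
\end{lemm}
\begin{proof}
The group $K^\C$ fixes $x$ and acts faithfully on $\C^d\subseteq T_xM$. Suppose that $af\in Z$ with $a\in K^\C$ and $f\in F$. Then $f$ fixes $x$, so $f=1$; and then $a$ acts trivially on $T_xM$, so $a=1$. Hence the multiplication is injective. Its source has dimension $2d+(m-d)+(m-d)=2m$ and its target is connected, so it is an isomorphism.

It follows that $Z$ is connected, that is, $Z=H$, and that $O\cong K^\C\times F\cong G\times\R^d$. Applying $L$ gives $\g=\fk+p(\h)$. Since $\dim\fk+\dim_\R\h=m$, this sum is direct and $p|_\h$ is injective.
\end{proof}

Fix a point $y\in O$ once and for all. Composing $\pi_x$ with an element of $G^\C$, we may assume that
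\begin{equation}\label{eq:normalization}
 \pi_x(g)=g\cdot y\qquad\text{for all $g\in G^\C$}.
\end{equation}
This only moves the point $x=\pi_x(0,1)$ within $G^\C\cdot x$, which equals $G\cdot x$ by Lemma \ref{lemm:product}. Put $W_x:=\pi_x(U_x)$. Since $W_x$ is open and invariant, it consists exactly of the points whose $G^\C$-orbit has $G\cdot x$ in its closure.

\begin{prop}\label{prop:chart}
The fibers of $\pi_x$ are the $H$-orbits, and $\pi_x$ restricts to a $(K^\C\times F)$-equivariant diffeomorphism $\psi_x\co\C^d\times F\to W_x$.
\end{prop}
\begin{proof}
By Lemma \ref{lemm:product}, $H\times F$ maps isomorphically onto $G^\C/K^\C=F^\C$. So the action map $H\times(\C^d\times F)\to U_x$ is a diffeomorphism. As $\pi_x$ is $H$-invariant, $\psi_x$ is a surjective submersion between manifolds of dimension $2n$, and it remains to see that it is injective. It is a local diffeomorphism which is injective on the compact set $\{0\}\times F$, so it is injective on a neighborhood of this set. A small scalar in $K^\C$ moves any two given points into that neighborhood, and injectivity follows from equivariance.
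\end{proof}

\begin{coro}\label{coro:local}
\begin{enumerate}
 \item There are only finitely many minimal orbits.
 \item Exactly $d$ characteristic submanifolds meet $W_x$. The $j$-th of them meets $W_x$ in $\psi_x(\{z_j=0\})$, its vector $\lambda$ is $e_j$, and the kernel of the $G$-action on it is $e_j(S^1)$. In particular, each of them contains $G\cdot x$, and together they cover $W_x\setminus O$.
\end{enumerate}
\end{coro}
\begin{proof}
The isotropy group of $\psi_x(z,f)$ in $G$ is
\begin{equation*}
 \{a\in K\mid a_j=1\text{ whenever }z_j\neq0\}.
\end{equation*}
So $G\cdot x$ is the only minimal orbit in $W_x$. The union $\{z\mid\dim G_z\geq d\}$ of all minimal orbits is closed, hence compact, and Part (1) follows.

A circle $S\subseteq G$ has fixed points in $W_x$ only if $S\subseteq K$. In that case they form the connected set $\psi_x((\C^d)^S\times F)$, which has real codimension two if and only if $S=e_j(S^1)$ for some $j$. The weight of $e_j$ on the normal line at $x$ is $1$ by Lemma \ref{lemm:isotropy}. This proves Part (2).
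\end{proof}

\section{The complement of the open orbit}\label{sec:complement}
We keep the notation of Section \ref{sec:minimal}. In this section, we show that the sets $W_x$ cover $M$.

\begin{lemm}\label{lemm:connected}
If $d\geq2$, then $D=M\setminus O$ is connected.
\end{lemm}
\begin{proof}
Identify $O$ with $G\times\R^d$ and put $O_r:=G\times\{v\mid\|v\|>r\}$. This set is connected because $d\geq 2$. Since $O$ is dense and $O\setminus O_r$ is compact, the closure $\overline{O_r}$ in $M$ contains $D$. So $D=\bigcap_{r>0}\overline{O_r}$ is a decreasing intersection of compact connected sets, and is therefore connected.
\end{proof}

\begin{prop}\label{prop:cover}
The closure of every $G^\C$-orbit contains a minimal orbit. In other words, the union $W$ of the sets $W_x$ is $M$.
\end{prop}
\begin{proof}
Since $O\subseteq W$, we have to show that $D\subseteq W$. We argue by induction on $d$.

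Suppose that $d\leq1$. For $z\in D$ we have $\dim G\cdot z\leq\dim_\R E_z\leq2n-2$, that is, $\dim G_z\geq2-d\geq d$. By Lemma \ref{lemm:isotropy}, $G\cdot z$ is itself minimal.

Suppose that $d\geq2$. Let $N$ be a characteristic submanifold which contains a minimal orbit, and let $S$ be the circle fixing it. The connected group $G^\C$ preserves $M^S$, and hence $N$. By Corollary \ref{coro:local}, $G/S$ acts effectively on the compact connected complex manifold $N$. Since $\dim_\R N-\dim G/S=d-1$, the minimal orbits of this action are the minimal $G$-orbits contained in $N$. So the action is maximal, and the induction hypothesis gives $N\subseteq W$. Moreover $N\subseteq D$, because $G$ acts freely on $O$.

By Corollary \ref{coro:local}, there is at least one such $N$, there are finitely many, and they cover $W\cap D$. Hence $W\cap D$ is their union, and is nonempty and closed. It is also open in $D$. By Lemma \ref{lemm:connected}, $W\cap D=D$.
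\end{proof}

\section{Proper actions on toric varieties}\label{sec:quotient}
In this section, $G$ is any compact torus of dimension $m$, $\Delta$ is any finite nonsingular fan in $\g$, and $\h$ is any complex subspace of $\g^\C$. We regard $G^\C$ as an open dense subset of $X(\Delta)$, and fix norms on $\g$ and $\g/p(\h)$.

\begin{lemm}\label{lemm:bounded}
A subset $A\subseteq G^\C$ is relatively compact in $X(\Delta)$ if and only if $L(A)$ lies within bounded distance of $|\Delta|$.
\end{lemm}
\begin{proof}
Extend the generators of a cone $\sigma\in\Delta$ to a basis of the lattice. The affine chart of $\sigma$ becomes $\C^r\times(\C^*)^{m-r}$, the cone becomes $\R_{\geq0}^r\times\{0\}$, and $L(z)=-\frac1{2\pi}(\log|z_1|,\dots,\log|z_m|)$. So $A$ is relatively compact in this chart if and only if $L(A)$ lies within bounded distance of $\sigma$. The lemma follows, since $\Delta$ is finite and every compact subset of $X(\Delta)$ is a finite union of compact subsets of charts.
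\end{proof}

\begin{prop}\label{prop:quotient}
Suppose that $p$ is injective on $\h$ and $q$ is injective on $|\Delta|$.
\begin{enumerate}
 \item $H$ acts properly and freely on $X(\Delta)$. Hence $X(\Delta)/H$ is a complex manifold and $X(\Delta)\to X(\Delta)/H$ is a holomorphic submersion.
 \item $X(\Delta)/H$ is compact if and only if $q(|\Delta|)=\g/p(\h)$.
\end{enumerate}
\end{prop}
\begin{proof}
The map $L\circ\exp\co\h\to p(\h)$ is a linear isomorphism. So $H$ is a closed subgroup of $G^\C$, which $L$ identifies with the vector space $p(\h)$. The set $\{v'-v\mid v,v'\in|\Delta|\}$ is a finite union of closed polyhedral cones, on which $q$ vanishes only at $0$. Hence there is a constant $c$ such that
\begin{equation}\label{eq:estimate}
 \|v'-v\|\leq c\,\|q(v'-v)\|\qquad\text{for all $v,v'\in|\Delta|$}.
\end{equation}

Let $B\subseteq X(\Delta)$ be open and relatively compact, and let $h\in H$ satisfy $hB\cap B\neq\emptyset$. By density, there is $g\in G^\C$ with $g,hg\in B$. By Lemma \ref{lemm:bounded},
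\begin{equation*}
 L(h)=L(hg)-L(g)=v'-v+b,
\end{equation*}
where $v,v'\in|\Delta|$ and $b$ is bounded in terms of $B$ only. Applying $q$ gives $q(v'-v)=-q(b)$, so $L(h)$ is bounded by \eqref{eq:estimate}. Thus the action is proper. It is free because a vector space has no nontrivial compact subgroup. This proves Part (1).

Suppose that $X(\Delta)/H$ is compact. Then $X(\Delta)=HB$ for some relatively compact open set $B$, so $G^\C=H(B\cap G^\C)$. Applying $q\circ L$ and Lemma \ref{lemm:bounded}, we see that all of $\g/p(\h)$ lies within bounded distance of $q(|\Delta|)$. This set is closed and invariant under positive scalars, so it is the whole space. Conversely, if $q(|\Delta|)=\g/p(\h)$, then $G^\C=HA$ for $A:=L^{-1}(|\Delta|)$. The closure of $A$ in $X(\Delta)$ is compact by Lemma \ref{lemm:bounded}. Its image in the manifold $X(\Delta)/H$ is compact and dense, which proves Part (2).
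\end{proof}

\begin{rema}\label{rema:condition}
In \cite{Ishida}, condition (2) of the introduction is stated as follows: $\sigma\mapsto q(\sigma)$ is a bijection from $\Delta$ onto a complete fan. Our condition implies this, because $q$ is then injective on the span of each cone and $q(\sigma)\cap q(\tau)=q(\sigma\cap\tau)$. Conversely, under the condition of \cite{Ishida}, a maximal chain of faces of $\sigma$ goes to a strictly increasing chain of cones of a fan, so $\dim q(\sigma)=\dim\sigma$. Hence $q$ maps the relative interior of $\sigma$ bijectively onto that of $q(\sigma)$, and these relative interiors partition $\g/p(\h)$.
\end{rema}

\section{The fan and the classification}\label{sec:fan}
We return to the manifold $M$ of Section \ref{sec:minimal}. By Proposition \ref{prop:cover} and Corollary \ref{coro:local}, it has finitely many characteristic submanifolds, and $I\in\Sigma$ if and only if some minimal orbit lies in $N_i$ for all $i\in I$. So $\Delta$ consists of the nonsingular cones $\sigma_x$ and their faces. Let $C_I^0$ denote the relative interior of $C_I$.

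For $v\in\g$, consider the curve $c_v(s):=\exp(\sqrt{-1}sv)\cdot y$. If $v=\sum_j a_je_j$ lies in the span of $\sigma_x$, then \eqref{eq:normalization} gives
\begin{equation}\label{eq:curve}
 c_v(s)=\psi_x\bigl((e^{-2\pi a_1s},\dots,e^{-2\pi a_ds}),1\bigr).
\end{equation}
Hence, for $v\in C_I^0$, the curve converges as $s\to+\infty$ to a point $z_I$ which does not depend on $v$, and $z_I\in N_i$ if and only if $i\in I$.

\begin{lemm}\label{lemm:fan}
$\Delta$ is a nonsingular fan, and $q$ is injective on $|\Delta|$.
\end{lemm}
\begin{proof}
Let $v\in C_I^0$ and $v'\in C_J^0$ satisfy $q(v)=q(v')$. Then $v-v'\in L(H)$, so $\exp(\sqrt{-1}s(v-v'))\in GH$ for all $s$. Thus $c_v$ and $c_{v'}$ define the same curve in the Hausdorff space $M/G$. It follows that $z_I\in G\cdot z_J$, and so $I=J$. By Lemma \ref{lemm:product}, $q$ is injective on each $\sigma_x$, so $v=v'$. In particular, the sets $C_I^0$ are pairwise disjoint. Since $C_I=\bigcup_{I'\subseteq I}C_{I'}^0$, this gives $C_I\cap C_J=C_{I\cap J}$.
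\end{proof}

We can now prove the main theorem.

\begin{theo}\label{theo:main}
The triple $(\Delta,\h,G)=\mathcal F_1(M,G)$ belongs to $\mathcal C_2$. For each $y\in O$, the orbit map $g\mapsto g\cdot y$ extends to a holomorphic map $\pi\co X(\Delta)\to M$, which induces a $G^\C$-equivariant biholomorphism $X(\Delta)/H\to M$.
\end{theo}
\begin{proof}
The affine charts $U_x$ cover $X(\Delta)$. By \eqref{eq:normalization}, the maps $\pi_x$ agree on the dense subset $G^\C$, so they define an equivariant holomorphic submersion $\pi\co X(\Delta)\to M$. It is surjective by Proposition \ref{prop:cover}.

If $u\in X(\Delta)$ lies in the $G^\C$-orbit corresponding to the cone $C_I$, then $I=\{i\mid\pi(u)\in N_i\}$ by Corollary \ref{coro:local}. So each fiber of $\pi$ lies in one $G^\C$-orbit, and hence in one chart $U_x$. By Proposition \ref{prop:chart}, it is an $H$-orbit.

By Lemmas \ref{lemm:product} and \ref{lemm:fan}, Proposition \ref{prop:quotient} applies. Thus $X(\Delta)/H$ is a complex manifold, and $\pi$ induces a bijective holomorphic submersion $X(\Delta)/H\to M$, that is, a biholomorphism. Since $M$ is compact, $q(|\Delta|)=\g/p(\h)$, and so $(\Delta,\h,G)\in\mathcal C_2$.
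\end{proof}

\begin{rema}
If $m=n$, then $\h=0$, and Theorem \ref{theo:main} says that $M$ is a complete nonsingular toric variety. This is \cite[Theorem 1]{IK}.
\end{rema}

\section{Equivalence of categories}\label{sec:category}
We first check that every triple occurs.

\begin{prop}\label{prop:inverse}
For $(\Delta,\h,G)\in\mathcal C_2$, the quotient $X(\Delta)/H$ is a compact connected complex manifold on which $G$ acts maximally, and $\mathcal F_1(X(\Delta)/H,G)=(\Delta,\h,G)$.
\end{prop}
\begin{proof}
The quotient is a compact connected complex manifold by Proposition \ref{prop:quotient}. It contains the orbit $G^\C/H$, so the kernel of the $G^\C$-action is $H$. Since $G$ is compact, $G\times H$ acts properly on $X(\Delta)$. Its isotropy groups are compact, so they lie in $G$. Hence a point of $X(\Delta)$ and its image in $X(\Delta)/H$ have the same isotropy group in $G$, and in particular $G$ acts effectively. By condition (2), $\Delta$ has a cone of dimension $\dim G-\dim_\R\h$. So there is an isotropy group of this dimension, and the action is maximal.

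The projection $X(\Delta)\to X(\Delta)/H$ is a holomorphic submersion with connected fibers which preserves isotropy groups. It therefore matches the characteristic submanifolds of the two spaces, their intersections and their normal weights. As one sees in the affine charts, the characteristic submanifolds of $X(\Delta)$ are the divisors of the rays of $\Delta$, the vectors $\lambda_i$ are the primitive generators, and a set of these divisors has a common point if and only if the rays span a cone of $\Delta$. So the fan of $X(\Delta)/H$ is $\Delta$.
\end{proof}

An object of $\mathcal C_1$ is a triple $(M,G,y)$, with $(M,G)$ as in Theorem \ref{intro:main} and $G_y=\{1\}$. By Proposition \ref{prop:cover} and Corollary \ref{coro:local}, the last condition means that $y\in O$. A morphism $(M',G',y')\to(M,G,y)$ is a holomorphic map $f\co M'\to M$ with $f(y')=y$ which is equivariant with respect to some homomorphism $\alpha\co G'\to G$. Since $G_y$ is trivial, $\alpha$ is smooth and determined by $f$; put $\mathcal F_1(f):=\alpha$. Being holomorphic, $f$ is also equivariant for the complexification of $\alpha$. So $\alpha$ determines $f$ on the open orbit, and hence everywhere.

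A morphism $(\Delta',\h',G')\to(\Delta,\h,G)$ in $\mathcal C_2$ is a Lie group homomorphism $\alpha\co G'\to G$ whose differential $d\alpha$ maps each cone of $\Delta'$ into a cone of $\Delta$ and, after complexification, maps $\h'$ into $\h$. The associated toric morphism descends to a map $\mathcal F_2(\alpha)\co X(\Delta')/H'\to X(\Delta)/H$. Together with $\mathcal F_2(\Delta,\h,G):=(X(\Delta)/H,G,[1])$, this defines a functor $\mathcal F_2\co\mathcal C_2\to\mathcal C_1$.

\begin{theo}\label{theo:equivalence}
$\mathcal F_1$ is a functor $\mathcal C_1\to\mathcal C_2$. The composition $\mathcal F_1\circ\mathcal F_2$ is the identity, and $\mathcal F_2\circ\mathcal F_1$ is naturally isomorphic to the identity.
\end{theo}
\begin{proof}
Let $f$ be as above. We show that $\alpha=\mathcal F_1(f)$ is a morphism in $\mathcal C_2$. Since $H'$ and $H$ are the isotropy groups of $y'$ and $y$, we have $d\alpha(\h')\subseteq\h$. Let $C_I\in\Delta'$, and choose a minimal orbit $G\cdot x$ in $M$ with $f(z_I)\in W_x$. For $v\in C_I^0$ and $w:=d\alpha(v)$, the curve $c_w=f\circ c_v$ converges in $W_x$. By Lemma \ref{lemm:product}, $\g^\C=\fk^\C\oplus\ff\oplus\h$; let $\xi$ be the $\ff$-component of $\sqrt{-1}w$. The $F$-coordinate of $\psi_x^{-1}(c_w(s))$ is $\exp(s\xi)$, and its convergence forces $\xi=0$. Hence $w\in(\fk^\C\oplus\h)\cap\g=\fk$, and \eqref{eq:curve} shows that $w\in\sigma_x$. Therefore $d\alpha(C_I)\subseteq\sigma_x$.

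Clearly $\mathcal F_1$ respects identities and composition, and $\mathcal F_1\circ\mathcal F_2$ is the identity by Proposition \ref{prop:inverse}. Theorem \ref{theo:main} gives isomorphisms $\mathcal F_2\circ\mathcal F_1(M,G,y)\to(M,G,y)$ whose homomorphism is the identity of $G$. They are natural because a morphism in $\mathcal C_1$ is determined by its homomorphism.
\end{proof}

\end{document}
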